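\documentclass{amsart}
\usepackage{tikz,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title[Piecewise polynomial maps with infinitely many sinks]{Thue--Morse--Sturmian words and piecewise polynomial maps with infinitely many sinks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A real analytic map of a compact interval has finitely many sinks, by a theorem of Martens, de Melo and van Strien (1992).
For piecewise smooth maps, Brand\~ao, Palis and Pinheiro (2019) proved the finiteness of those attractors that are not periodic.
We show that a map with two affine pieces, one cubic piece and no critical point can have infinitely many sinks.
The examples are Lorenz maps whose kneading words are Thue--Morse--Sturmian.
The same words give infinitely renormalisable piecewise affine maps, which do not exist among continuous maps.
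\end{abstract}
\maketitle

\section{Introduction and main results}
A map $f$ of a compact interval is \emph{piecewise analytic} if the interval can be cut into finitely many pieces such that, inside each piece, $f$ agrees with a function that is real analytic in a neighbourhood of the closed piece.
A~\emph{sink} is the orbit of a point $x$ such that, for some $n \ge 1$, the iterate $f^n$ is analytic near~$x$ and
\[
f^n(x) = x, \qquad |(f^n)'(x)| < 1.
\]
The question that we consider is whether \emph{every piecewise analytic interval map has only finitely many sinks}.

With a single piece, the answer is yes.
This goes back to Fatou and Julia for polynomials, follows from \cite{Mane85} for maps without critical points, and was proved in general in \cite{MartensdeMelovanStrien92}.
In dimension two, the answer is no \cite{Newhouse74}.
With several pieces, finiteness holds when the Schwarzian derivative is non-positive, by the argument of \cite{Singer78}, and it holds for injective piecewise contractions \cite{NogueiraPires15}.
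Martens and de Melo \cite[Conjecture~1.12]{MartensdeMelo01} conjectured a similar finiteness statement for Lorenz maps whose derivative vanishes at the discontinuity.
By \cite{BrandaoPalisPinheiro19}, every piecewise $C^2$ non-flat map has finitely many non-periodic attractors, but this says nothing about the periodic ones.
To our knowledge, the question was undecided even for polynomial pieces without critical points.
We answer it negatively in Theorem~\ref{t:main}.

A \emph{Lorenz map} is a map $f:\, [l,r] \setminus \{\delta\} \to [l,r]$, $l < \delta < r$, that is continuous and strictly increasing on both sides of~$\delta$, with $f(\delta-) = r$ and $f(\delta+) = l$.
It is \emph{infinitely renormalisable} if, for infinitely many~$n$, the restriction of $f^n$ to some interval around $\delta$ is a Lorenz map.
The \emph{itinerary} of a point records its iterates by the letter $0$ when they are less than~$\delta$ and by $1$ when they are greater.
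The \emph{kneading words} $\mathbf{a}$ and $\mathbf{b}$ are the limits of the itineraries as $x$ tends to $\delta$ from the left and from the right.
The \emph{entropy} of $f$ is that of its set of itineraries.

The kneading words of our maps are generated by the substitutions
\begin{align*}
L:\ & 0 \mapsto 0, & M:\ & 0 \mapsto 01, & R:\ & 0 \mapsto 01, \\
& 1 \mapsto 10, & & 1 \mapsto 10, & & 1 \mapsto 1.
\end{align*}
For $\boldsymbol{\sigma} = (\sigma_n)_{n\ge1} \in \{L,M,R\}^\infty$ ending neither with $LL\cdots$ nor with $RR\cdots$, the words
\[
\boldsymbol{\sigma}(i) = \lim_{n\to\infty} \sigma_1\sigma_2\cdots\sigma_n(i), \qquad i \in \{0,1\},
\]
are called \emph{Thue--Morse--Sturmian}.
They were introduced by Steiner \cite{Steiner20} in the study of unique expansions; we take the conjugate form of $L$ that is used in \cite{KomornikSteinerZou}.
It is proved in \cite{KomornikSteinerZou} that the set of infinite words with no suffix lying strictly between $\boldsymbol{\sigma}(0)$ and $\boldsymbol{\sigma}(1)$, in the lexicographic order, has zero entropy.
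For earlier descriptions of Lorenz maps with zero entropy, see \cite{GambaudoProcacciaThomaeTresser86,LabarcaMoreira06}.
We only need sequences of the form
\begin{equation} \label{e:sigma}
\boldsymbol{\sigma} = L R^{k_0-1} M\; L R^{k_1-1} M\; L R^{k_2-1} M \cdots, \qquad k_j \ge 1.
\end{equation}

\begin{theorem} \label{t:main}
Let $\frac12 < \kappa < 1$.
There are continuum many $(a,c,\delta,\lambda,\psi) \in \mathbb{R}^5$, $\delta > 0$, such that
\[
f(x) = \begin{cases}
a + \lambda x & \mbox{if}\ x \le 0, \\[.5ex]
a + \kappa \lambda x & \mbox{if}\ 0 \le x < \delta, \\[.5ex]
-c + \lambda x + \psi x^2 + x^3 & \mbox{if}\ x > \delta,
\end{cases}
\]
is a Lorenz map on $[f(\delta+), f(\delta-)]$, with derivative bounded away from zero and with infinitely many sinks.
These maps are infinitely renormalisable, have zero entropy, and their kneading words are $\boldsymbol{\sigma}(0)$ and $\boldsymbol{\sigma}(1)$ with $\boldsymbol{\sigma}$ as in~\eqref{e:sigma}.
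\end{theorem}

The degree three cannot be lowered; see Section~\ref{sec:final}.
Without the non-linear terms, the sinks disappear but the renormalisations remain.

\begin{theorem} \label{t:affine}
Let $\frac12 < \kappa < 1$.
There are $a,c > 0$ and $\lambda > 1$ such that
\[
f(x) = \begin{cases}
a + \lambda x & \mbox{if}\ x \le 0, \\[.5ex]
a + \kappa \lambda x & \mbox{if}\ 0 \le x < 1, \\[.5ex]
-c + \lambda x & \mbox{if}\ x > 1,
\end{cases}
\]
is an infinitely renormalisable Lorenz map on $[f(1+), f(1-)]$, with kneading words $\boldsymbol{\sigma}(0)$ and $\boldsymbol{\sigma}(1)$ for some $\boldsymbol{\sigma}$ as in~\eqref{e:sigma}.
\end{theorem}

Neither the discontinuity nor the third piece can be dispensed with here.
Continuous piecewise affine maps with non-zero slopes are never infinitely renormalisable \cite{MartensTresser96}, cf.\ \cite{JimenezSnoha97}, and the same is true for Lorenz maps with two affine pieces \cite{CuiDing15}.

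What we take from \cite{Steiner20} is the idea of interlacing the Thue--Morse substitution with Sturmian ones, and each kind has its own task.
Every $M$ leaves behind a cycle of intervals in which we can place a sink.
The price is that the next renormalisation has slopes slightly larger than~$1$ outside of its middle piece.
The Sturmian block $LR^{k-1}$ pays this price, by providing an orbit of length $2k+1$ that meets the middle piece only once; see Figure~\ref{f:closed}.
As in \cite{Newhouse74}, each step adds a sink and ends at a degenerate map from which the next step can start.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.05]
\draw(-1.706,-1.706) rectangle (2.573,2.573);
\foreach \x in {-.784,0,1,1.85} \draw[dotted](\x,-1.706)--(\x,2.573) (-1.706,\x)--(2.573,\x);
\draw[thick](-1.706,0)--node[above left]{$F$}(0,1.85)--node[below right]{$E$}(1,2.573);
\draw[thick](1,-1.706)--node[above left]{$G$}(2.573,0);
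\node[below] at (0,-1.706){$0$};
\node[below] at (1,-1.706){$\delta$};
\begin{scope}[shift={(4,.2)}]
\draw(0,0)node[below]{$0$}--(4,0)node[below right]{$\delta$};
\draw[thick,domain=0:1,samples=60] plot({4*\x},{12*\x*(\x-1)*(\x-.75)});
\fill(3,0) circle(1.5pt) node[above right]{sink};
\end{scope}
\end{tikzpicture}
\caption{Left: an affine $2$-closed triple, which permutes five intervals cyclically ($\kappa = 2/3$). Right: the shape of $\hat{G}(x) - x$ in Lemma~\ref{l:shape}, strongly magnified.} \label{f:closed}
\end{figure}

\section{Proof of the main theorems}
We fix $\kappa \in (\frac12,1)$ and write compositions as products.
A~\emph{triple} $T$ consists of a real number $\delta$ and three analytic functions $F,E,G$ with positive derivative on an open interval containing~$0$, such that
\[
E(0) = F(0), \qquad E'(0) = \kappa F'(0).
\]
We set
\[
a = F(0), \quad c = -G(0), \quad \lambda = F'(0), \quad \mu = G'(0), \quad \nu = \lambda\mu.
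\]
If $\delta > 0$, then $T$ also denotes the map that equals $F$ for $x \le 0$, $E$ for $0 \le x < \delta$ and $G$ for $x > \delta$.
Families of triples are always jointly analytic in $x$ and the parameter~$\theta$.

For $k \ge 1$, let $W = (FG)^{k-1}$ and $V = WF$.
We call $T$ \emph{$k$-closed} if $\delta > 0$ and
\begin{equation} \label{e:closed}
GE(\delta) = 0, \qquad FG(\delta) = 0, \qquad V(0) = \delta,
\end{equation}
all these compositions being defined.
The \emph{$k$-renormalisation} $\hat{T}$ is given by
\[
\hat{F} = GEWF, \qquad \hat{E} = GEWE, \qquad \hat{G} = FGWE, \qquad WE(\hat{\delta}) = \delta.
\]
This defines a triple, depending analytically on~$\theta$, near every parameter where $T$ is $k$-closed and near every parameter where $a = c = \delta = 0$.
All quantities attached to $\hat{T}$ carry a hat.
Since $\hat{F} = GEV$ and $\hat{G} = VGE$, we have
\begin{equation} \label{e:conj}
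V \hat{F} = \hat{G} V.
\end{equation}

We begin by relating $\hat{T}$ to the dynamics of~$T$.

\begin{lemma} \label{l:closed}
Let $T$ be a family of triples that is $k$-closed at~$\theta_1$, and $u = 0(10)^{k-1}$.

At $\theta_1$, we have $\hat{a} = \hat{c} = \hat{\delta} = 0$ and $\hat{G}(\delta) = \delta$.
On $(0,\delta)$, we have $T^{2k+1} = \hat{G}$, and the intermediate iterates avoid $0$ and~$\delta$.
The differentials of $\hat{a}, \hat{c}, \hat{\delta}$ at $\theta_1$ span the same space as those of $GE(\delta)$, $FG(\delta)$, $V(0)-\delta$.

There is an open interval $D \ni 0$ such that, for all $\theta$ close to~$\theta_1$, $T$ is a Lorenz map on $I = [G(\delta), E(\delta)] \supset D$, and the following holds if $\hat{\delta} > 0$.
The map $T^{2k-1}$ is continuous and increasing on $D$ and sends $\hat{\delta} \in D$ to~$\delta$.
We have $T^{2k+1} = \hat{T}$ on $D \setminus \{\hat{\delta}\}$, and the itinerary of $x \in D$ starts with $u01$ if $x < \hat{\delta}$, with $u10$ if $x > \hat{\delta}$.
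\end{lemma}

\begin{proof}
At $\theta_1$, let $x_{-1} = E(\delta)$ and $x_i = (FG)^i(a)$ for $0 \le i \le k$.
By~\eqref{e:closed}, we have $G(x_{-1}) = 0$, $x_{k-1} = \delta$ and $x_k = 0$.
In particular, $FG(x_{i-1}) = x_i$ holds for $i = 0$ too.
Since $x_0 = E(0) < x_{-1}$ and $F, G$ are increasing, we obtain that
\begin{equation} \label{e:order}
0 = x_k < \delta = x_{k-1} < \cdots < x_0 < x_{-1}, \qquad G(x_i) < 0 \quad \mbox{for}\ 0 \le i < k.
\end{equation}
Hence $T$ maps $(0,\delta)$ onto $(x_0,x_{-1})$ and, for $0 \le i < k$, $T^2 = FG$ maps $(x_i,x_{i-1})$ onto $(x_{i+1},x_i)$, passing through the negative numbers.
This shows that $T^{2k+1} = (FG)^k E = \hat{G}$ on $(0,\delta)$ and that $\hat{G}(\delta) = \delta$.
The statements on $\hat{a}, \hat{c}, \hat{\delta}$ follow from
\[
\hat{a} = GE(V(0)), \qquad -\hat{c} = FG(V(0)), \qquad WE(\hat{\delta}) - WE(0) = \delta - V(0),
\]
which hold for all parameters close to $\theta_1$.

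At $\theta_1$, the points $0$, $\delta$, $FG(\delta)$ and $GE(\delta)$ are in the interior of~$I$.
This remains true for nearby~$\theta$, thus $T$ is a Lorenz map on~$I$.
Let $(x,\theta)$ be close to $(0,\theta_1)$.
Then $x < \delta$ and $T(x)$ is close to~$x_0$.
By~\eqref{e:order}, the itinerary of $x$ starts with~$u$, and $T^{2k-1}(x)$ equals $WF(x)$ for $x \le 0$ and $WE(x)$ for $x \ge 0$.
This function is continuous and increasing, with values close to~$\delta$, and it sends $\hat{\delta}$ to $\delta$ if $\hat{\delta} > 0$.
As $G(\delta) < 0$ and $E(\delta) > \delta$, the next two branches to be applied are $E$ and then $G$ if $x < \hat{\delta}$, and they are $G$ and then $F$ if $x > \hat{\delta}$.
\end{proof}

Iterating Lemma~\ref{l:closed} leads to Thue--Morse--Sturmian words.

\begin{proposition} \label{p:kneading}
Let $T_0, T_1, \dots$ be triples that are Lorenz maps on intervals $I_0, I_1, \dots$, with $T_{j+1}$ the $k_j$-renormalisation of~$T_j$.
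Suppose that, for each~$j$, the last paragraph of Lemma~\ref{l:closed} holds for $T_j$ and $k_j$ with some $D \supset I_{j+1}$.
Then $T_0$ is infinitely renormalisable, has zero entropy, and its kneading words are $\boldsymbol{\sigma}(0)$ and $\boldsymbol{\sigma}(1)$, with $\boldsymbol{\sigma}$ as in~\eqref{e:sigma}.
\end{proposition}

\begin{proof}
The map $T_j^{2k_j-1}$ embeds $I_{j+1}$ into $I_j$, preserves the order, and sends the discontinuity of $T_{j+1}$ to that of~$T_j$.
The composition of these embeddings is an iterate of~$T_0$.
It conjugates $T_j$ to the restriction of $T_0^{n_j}$, $n_j = \prod_{i<j} (2k_i+1)$, to an interval around the discontinuity of~$T_0$.
Hence $T_0$ is infinitely renormalisable.

Let $\sigma = LR^{k_j-1}M$ and $u = 0(10)^{k_j-1}$, so that $\sigma(0) = 01u$ and $\sigma(1) = 10u$.
A~point with $T_{j+1}$-itinerary $\mathbf{v}$ has the $T_j$-itinerary $u\,\sigma(\mathbf{v})$, thus its image by $T_j^{2k_j-1}$ has the $T_j$-itinerary $\sigma(\mathbf{v})$.
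The kneading words satisfy therefore $\mathbf{a}_j = \sigma(\mathbf{a}_{j+1})$ and $\mathbf{b}_j = \sigma(\mathbf{b}_{j+1})$.
As $\mathbf{a}_j$ starts with $0$ and $\mathbf{b}_j$ with~$1$, we get $\mathbf{a}_0 = \boldsymbol{\sigma}(0)$ and $\mathbf{b}_0 = \boldsymbol{\sigma}(1)$.
Itineraries depend monotonically on the point, thus none of their suffixes lies strictly between these two words, and the entropy is zero by the result of \cite{KomornikSteinerZou} quoted above.
\end{proof}

For affine triples, the equations~\eqref{e:closed} can be solved explicitly.
The solutions with $\lambda = \mu$ are periodic members of the family of circle homeomorphisms with two slopes that was studied in \cite{Herman79}.

\begin{lemma} \label{l:affine}
Let $F(x) = a + \lambda x$, $E(x) = a + \kappa\lambda x$, $G(x) = -c + \mu x$, $\delta = 1$, $\nu > 1$.
The first two equations in~\eqref{e:closed} form an invertible linear system in $(a,c)$, with solution
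\[
a = \frac{\nu\,(1-\kappa\lambda)}{\nu-1}, \quad c = \mu\,(a + \kappa\lambda), \qquad \mbox{for which} \quad V(0) - 1 = \frac{1-\kappa\lambda\nu^k}{\nu-1}.
\]
\end{lemma}

\begin{proof}
The system is $\mu a - c = -\kappa\nu$, $a - \lambda c = -\nu$, and its determinant is $1-\nu$.
For its solution, $FG(x) = \nu\,(x-1)$ has the fixed point $p = \frac{\nu}{\nu-1}$, and $a - p = -\kappa\lambda p$.
Hence $V(0) = (FG)^{k-1}(a) = p - \kappa\lambda\nu^{k-1} p$.
\end{proof}

To treat non-affine triples, we use the non-linearity $N\phi = \phi''/\phi'$ and the Schwarzian derivative $S\phi = (N\phi)' - \frac12 (N\phi)^2$, which satisfy
\begin{equation} \label{e:chain}
N(\phi\circ\chi) = (N\phi \circ \chi)\, \chi' + N\chi, \qquad S(\phi\circ\chi) = (S\phi \circ \chi)\, (\chi')^2 + S\chi.
\end{equation}
For a family of triples with five parameters, set
\[
\Lambda_k = \log(\kappa\lambda\nu^k), \qquad \Psi = \mu\, NF(0) + NG(0) + \frac{\nu-1}{1-\kappa\lambda}\, NE(0).
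\]
We say that $\theta_0 \in \mathbb{R}^5$ is a \emph{$k$-seed} of the family if
\begin{itemize}
\item[(S1)] $a, c, \delta, \Lambda_k, \Psi$ vanish at $\theta_0$ and form a system of local coordinates there,
\item[(S2)] $\lambda > 1$ and $\mu > 1$ at $\theta_0$,
\item[(S3)] $SF(0) \ge 0$, $SE(0) \ge 0$ and $SG(0) > 0$ at $\theta_0$.
\end{itemize}
(Note that $\kappa\lambda = \nu^{-k} < 1$ at a seed, thus $\Psi$ is well defined.)
Each of $\hat{F}, \hat{E}, \hat{G}$ has a factor~$G$.
By \eqref{e:chain} and~(S3), we have therefore, at~$\theta_0$,
\begin{equation} \label{e:schwarz}
S\hat{F}(0) > 0, \qquad S\hat{E}(0) > 0, \qquad \Sigma := S\hat{G}(0) > 0.
\end{equation}

The $k$-closed triples near a seed form a surface, which we now parametrise.
From here on, $O(t^m)$ stands for $t^m$ times a function that is analytic in all its variables, also at $t = 0$.
Such terms can thus be differentiated.

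\begin{lemma} \label{l:surface}
Let $\theta_0$ be a $k$-seed.
There is an analytic map $(t,y) \mapsto \theta(t,y)$, defined for $|y| < 1$ and small~$|t|$, with $\theta(0,y) = \theta_0$, $\delta = t$ and
\begin{equation} \label{e:N}
N\hat{G}(t\xi) = \Sigma\, t\, \big(y + \xi - \tfrac12\big) + O(t^2) \qquad (0 \le \xi \le 1).
\end{equation}
For $t > 0$, the triple at $\theta(t,y)$ is $k$-closed.
These parameters form a surface on which $(t,y)$ are coordinates and along which $\hat{a}, \hat{c}, \hat{\delta}$ have independent differentials.
\end{lemma}

\begin{proof}
In the coordinates of~(S1), we substitute $(a,c,\delta) = (t\alpha, t\gamma, t)$.
For $\phi \in \{F,E,G\}$, the function $\phi(t\xi)$ vanishes at $t = 0$.
Hence $\phi(t\xi)/t$ is analytic in $(\xi,t,\alpha,\gamma,\Lambda_k,\Psi)$, for bounded $\xi,\alpha,\gamma$ and small $t,\Lambda_k,\Psi$.
At $t = 0$, these three functions are
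\[
\alpha + \lambda\xi, \qquad \alpha + \kappa\lambda\xi, \qquad -\gamma + \mu\xi,
\]
where $\lambda$ and $\mu$ depend only on $(\Lambda_k,\Psi)$.
The equations~\eqref{e:closed}, divided by~$t$, extend thus analytically to $t = 0$, where they become those of Lemma~\ref{l:affine}.
The first two of them determine $(\alpha,\gamma)$ through an invertible linear system, and the third one then reads $(1-e^{\Lambda_k})/(\nu-1) = 0$.
So the Jacobian with respect to $(\alpha,\gamma,\Lambda_k)$ is invertible at the solution with $t = \Lambda_k = \Psi = 0$.
By the implicit function theorem, the nearby solutions are given by analytic functions $\alpha,\gamma,\Lambda_k$ of $(t,\Psi)$, with $\Lambda_k = 0$ for $t = 0$.
For small $t > 0$, all points occurring in~\eqref{e:closed} are close to~$0$, thus the triple is $k$-closed.
Moreover, our substitution is a change of coordinates for $t > 0$, thus $\hat{a}, \hat{c}, \hat{\delta}$ have independent differentials by Lemma~\ref{l:closed}.

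Consider the function $z = N\hat{G}(t/2)$ of $(t,\Psi)$.
For $t = 0$, the maps $F,E,G$ fix~$0$ and $\kappa\lambda\nu^k = 1$.
Applying \eqref{e:chain} to $\hat{G} = (FG)^k E$ gives then
\[
z = NE(0) + \sum_{i=0}^{k-1} \kappa\lambda\nu^i \big(NG(0) + \mu\, NF(0)\big) = \frac{1-\kappa\lambda}{\nu-1}\, \Psi.
\]
We can therefore replace $(t,\Psi)$ by the coordinates $(t,z)$, and we define $\theta(t,y)$ by setting $z = \Sigma\, t y$.
Then $\theta(t,y) = \theta_0 + O(t)$.
Since $N\hat{G}(0) = 0$ at~$\theta_0$, we have
\[
(N\hat{G})'(t\xi) = S\hat{G}(t\xi) + \tfrac12\, N\hat{G}(t\xi)^2 = \Sigma + O(t),
\]
and integrating from $t/2$ yields~\eqref{e:N}.
\end{proof}

On this surface, $\hat{G}$ is a cubic perturbation of the identity.
Let $v$ be the value of $V'(0)$ at~$\theta_0$.
As $v = \lambda\nu^{k-1} = \frac{1}{\kappa\nu}$, we have $1 < v < 2$.

\begin{lemma} \label{l:shape}
At the parameter $\theta(t,y)$, we have
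\begin{gather*}
\frac{\hat{G}(t\xi)}{t} = \xi + \frac{\Sigma\, t^2}{6}\, \xi\, (\xi-1) \big(\xi - \tfrac12 + 3y\big) + O(t^3) \qquad (0 \le \xi \le 1), \\
\hat{\lambda} = 1 + \frac{\Sigma\, t^2}{12}\, (1+6y) + O(t^3), \qquad \hat{\mu} = 1 + \frac{\Sigma\, t^2}{12}\, (1-6y) + O(t^3), \\[.5ex]
\hat{\Psi} = \Sigma\, t\, \Big(v \big(y+\tfrac12\big) + y - \tfrac12\Big) + O(t^2).
\end{gather*}
\end{lemma}

\begin{proof}
Let $H(\xi) = \hat{G}(t\xi)/t$.
At $\theta_0$, we have $\hat{G}'(0) = \kappa\lambda\nu^k = 1$, thus $\hat{G}'(t\xi) = 1 + O(t)$, and \eqref{e:N} gives
\[
H''(\xi) = t\, N\hat{G}(t\xi)\, \hat{G}'(t\xi) = \Sigma\, t^2 \big(y + \xi - \tfrac12\big) + O(t^3).
\]
Since $H(0) = 0$ and $H(1) = 1$ by Lemma~\ref{l:closed}, the first formula follows by integrating twice.
We have $\hat{\mu} = H'(0)$.
Differentiating \eqref{e:conj} at~$0$, where $\hat{F}(0) = 0$ and $V(0) = t$, gives $\hat{\lambda} = \hat{G}'(t) = H'(1)$.
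This proves the second line.

By~\eqref{e:N}, we have $N\hat{G}(0) = \Sigma\, t\, (y-\frac12) + O(t^2)$.
Taking the non-linearity at $0$ of both sides of~\eqref{e:conj}, we get
\[
N\hat{F}(0) = V'(0)\, N\hat{G}(t) + (1-\hat{\lambda})\, NV(0) = v\, \Sigma\, t\, \big(y+\tfrac12\big) + O(t^2).
\]
Here, $NV(0)$ and $N\hat{E}(0)$ are analytic at~$\theta_0$.
Finally, $\hat{\mu} - 1$ and $(\hat{\nu}-1)/(1-\kappa\hat{\lambda})$ are $O(t^2)$, which gives the formula for~$\hat{\Psi}$.
\end{proof}

We are now ready for the inductive step, in which one seed produces a sink and another seed.

\begin{proposition} \label{p:step}
Let $\theta_0$ be a $k$-seed of a family~$T$.
For all sufficiently large~$\hat{k}$, there is a parameter~$\theta_1$ such that
\begin{itemize}
\item $T$ is $k$-closed at $\theta_1$,
\item $\hat{G}$ has, at $\theta_1$, a fixed point in $(0,\delta)$ with derivative in $(0,1)$,
\item $\theta_1$ is a $\hat{k}$-seed of the family~$\hat{T}$.
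\end{itemize}
These parameters differ from $\theta_0$ and tend to $\theta_0$ as $\hat{k} \to \infty$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:shape} and the implicit function theorem, $\hat{\Psi}/t$ vanishes along an analytic curve $y = y(t)$, on which $\partial_y (\hat{\Psi}/t) \ne 0$, with
\[
y(0) = \frac{1-v}{2\,(1+v)} \in \big({-\tfrac16}, 0\big).
\]
We restrict to this curve and to $0 < t \le t_0$, for a sufficiently small~$t_0$.

The cubic polynomial in Lemma~\ref{l:shape} has the simple zero $\frac12 - 3y(0) \in (\frac12,1)$, and its derivative is negative there.
Hence $\hat{G}$ has a fixed point in $(0,t)$ with derivative in $(0,1)$.
Since $1 \pm 6y(0) > 0$, both $\hat{\lambda}$ and $\hat{\mu}$ are greater than~$1$, which is~(S2) for~$\hat{T}$.
Condition (S3) follows from \eqref{e:schwarz} by continuity.

For the same reason, $\hat{\lambda}$ and $\hat{\mu}$ have positive derivatives with respect to $t$ along the curve.
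Then the same is true for $\hat{\Lambda}_{\hat{k}} = \log(\kappa\hat{\lambda}\hat{\nu}^{\hat{k}})$, for every $\hat{k} \ge 1$.
This function tends to $\log\kappa < 0$ as $t \to 0$ with $\hat{k}$ fixed, and to $\infty$ as $\hat{k} \to \infty$ with $t$ fixed.
For all large~$\hat{k}$, it has thus a unique zero $t_1 \in (0,t_0)$, and $t_1 \to 0$ as $\hat{k} \to \infty$.
Let $\theta_1 = \theta(t_1,y(t_1))$.

The five functions $\hat{a}, \hat{c}, \hat{\delta}, \hat{\Psi}, \hat{\Lambda}_{\hat{k}}$ vanish at~$\theta_1$.
The first three have independent differentials and vanish on the surface of Lemma~\ref{l:surface}.
On this surface, $\hat{\Psi}$ has a non-zero differential and vanishes on our curve.
On the curve, $\hat{\Lambda}_{\hat{k}}$ has a non-zero derivative.
Therefore, the five differentials are independent, which is~(S1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The maps $f$ in the theorem form a family of triples~$T_0$, with $\mu = \lambda$, $\Lambda_k = \log(\kappa\lambda^{2k+1})$ and $\Psi = 2\psi/\lambda$.
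Choose any $k_0 \ge 1$.
The parameter $\theta_0$ given by $a = c = \delta = \psi = 0$, $\kappa\lambda^{2k_0+1} = 1$, is a $k_0$-seed, since $SF = SE = 0$ and $SG(0) = 6/\lambda$ there.

We construct recursively families $T_j$, $k_j$-seeds $\theta_j$ of~$T_j$, closed balls $B_j$ centred at $\theta_j$ and open intervals $D_j \ni 0$.
With $\delta_j$ the discontinuity of $T_j$ and $n_j = \prod_{i<j} (2k_i+1)$, we require that $T_j$ is defined on $D_j \times B_j$ and that
\begin{equation} \label{e:realised}
f^{n_j} = T_j \quad \mbox{on}\ D_j \setminus \{\delta_j\}, \quad \mbox{for all}\ \theta \in B_j\ \mbox{with}\ \delta_j > 0.
\end{equation}
For $j = 0$, any small $B_0$ and $D_0$ will do.
Given the data for~$j$, let $T_{j+1}$ be the $k_j$-renormalisation of~$T_j$.
For large $k_{j+1}$, Proposition~\ref{p:step} provides a $k_{j+1}$-seed $\theta_{j+1}$ of $T_{j+1}$ in the interior of~$B_j$, at which $T_j$ is $k_j$-closed, $\delta_j < 2^{-j}$, and the interval $I_j = [T_j(\delta_j+), T_j(\delta_j-)]$ is contained in~$D_j$.
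Let $D_{j+1}$ be the interval $D$ given by Lemma~\ref{l:closed}.
We choose $B_{j+1} \subset B_j$ so small that, for all $\theta \in B_{j+1}$,
\begin{itemize}
\item $0 < \delta_j < 2^{-j}$ and $I_j \subset D_j$,
\item the last paragraph of Lemma~\ref{l:closed} holds for~$T_j$,
\item $T_j^{2k_j+1}$ has a fixed point $p_j \in (0,\delta_j)$, near which it is analytic with derivative in $(0,1)$.
\end{itemize}
The last condition holds at $\theta_{j+1}$ by Proposition~\ref{p:step} and Lemma~\ref{l:closed}.
It is open because the orbit of $p_j$ avoids $0$ and~$\delta_j$.
The first two conditions give \eqref{e:realised} for $j+1$, after shrinking $D_{j+1}$ and $B_{j+1}$ if necessary.

Let now $\theta \in \bigcap_{j\ge0} B_j$.
Then $\delta_j > 0$ for all~$j$, and $f$ is a Lorenz map on $I_0 \subset D_0$, where its derivative is bounded away from zero.
By~\eqref{e:realised}, each $p_j$ belongs to a sink of~$f$.
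Since $0 < p_j < 2^{-j}$ and periodic orbits are finite, $f$ has infinitely many sinks.
The remaining properties of $f$ follow from Proposition~\ref{p:kneading}.
At each step, there are infinitely many possible points~$\theta_{j+1}$, and we can take two of them with disjoint balls.
This gives continuum many parameters.
\end{proof}

For affine triples, no non-linearity has to be controlled, and three parameters suffice.

\begin{proof}[Proof of Theorem~\ref{t:affine}]
Write $\omega = (a,c,\lambda)$ for the parameters of~$f$.
By Lemma~\ref{l:affine}, there is a $k$-closed parameter $\omega_k$ for each $k \ge 1$, with $\kappa\lambda^{2k+1} = 1$.
As $k \to \infty$, we have $\lambda \to 1$ and $a, c \to \infty$.
By Lemmas~\ref{l:closed} and~\ref{l:affine}, the functions $\hat{a}, \hat{c}, \hat{\delta}$ vanish at $\omega_k$ and are local coordinates there.
Let
\[
Q_k = \big\{\omega\ \mbox{near}\ \omega_k:\, |\hat{a}|, |\hat{c}|, |\hat{\delta}| \le \varepsilon_k\big\}.
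\]
We take $\varepsilon_k > 0$ so small that $\lambda > 1$ on~$Q_k$, that the last paragraph of Lemma~\ref{l:closed} holds on~$Q_k$ with $\hat{G}(\hat{\delta}), \hat{E}(\hat{\delta}) \in D$, and that $Q_k$ is within distance $1/k$ of~$\omega_k$.
The triple $\hat{T}$ is affine with $\hat{\lambda} = \hat{\mu}$.
If $\hat{\delta} > 0$, then it is conjugate by $x \mapsto x/\hat{\delta}$ to the map with parameters
\[
\mathcal{R}_k(\omega) = (\hat{a}/\hat{\delta},\, \hat{c}/\hat{\delta},\, \hat{\lambda}).
\]
Evaluating \eqref{e:conj} at $0$ gives
\begin{equation} \label{e:slope}
(\hat{\lambda}-1)\, V(0) = \hat{c} + V'(0)\, \hat{a},
\end{equation}
where $V(0)$ and $V'(0)$ lie between positive constants on~$Q_k$, if $\varepsilon_k$ is small.

We claim that $Q_{\hat{k}} \subset \mathcal{R}_k(Q_k \cap \{\hat{\delta} > 0\})$ for all large~$\hat{k}$.
Indeed, let $(a^*,c^*,\lambda^*) \in Q_{\hat{k}}$.
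Then $a^*, c^* \ge 1$, and the segment
\[
(\hat{a},\hat{c},\hat{\delta}) = \frac{s}{a^*+c^*}\, (a^*,c^*,1), \qquad 0 \le s \le \varepsilon_k,
\]
lies in~$Q_k$.
By~\eqref{e:slope}, $\hat{\lambda}$ equals $1$ at $s = 0$ and exceeds, at $s = \varepsilon_k$, a number greater than $1$ that depends only on~$k$.
For large~$\hat{k}$, it takes thus the value $\lambda^*$ at some $s > 0$, which proves the claim.

The set of $\omega \in Q_k$ with $\hat{\delta} > 0$ and $\mathcal{R}_k(\omega) \in Q_{\hat{k}}$ is compact, because $\hat{\delta} \to 0$ would force $\hat{a}, \hat{c} \to 0$ and thus $\hat{\lambda} \to 1$ by~\eqref{e:slope}.
Choose $k_0, k_1, \dots$ such that the claim holds for all pairs $(k_j,k_{j+1})$.
The sets of $\omega \in Q_{k_0}$ whose first $j$ renormalisations lie in $Q_{k_1}, \dots, Q_{k_j}$ are then non-empty, compact and nested.
Proposition~\ref{p:kneading} applies to every $\omega$ in their intersection.
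\end{proof}

\section{Final remarks and open questions} \label{sec:final}
If all pieces are polynomials of degree at most two, then there are only finitely many sinks.
We recall the argument of \cite{Singer78}.
Let $C$ be the finite set formed by the endpoints of the pieces and the isolated zeros of~$f'$.
Only finitely many sinks meet $C$ or a constant piece.
Let $x$ be a point of another sink, of period~$n$, and let $J \ni x$ be the maximal open interval whose first $2n$ iterates avoid~$C$.
On~$J$, the map $g = f^{2n}$ is increasing with $Sg \le 0$, thus $(g')^{-1/2}$ is convex.
If $g$ had further fixed points in $J$ on both sides of~$x$, then the nearest ones would have $g' \ge 1$, which would imply that $g'(x) \ge 1$.
So one component of $J \setminus \{x\}$ is attracted to~$x$, and the sink attracts a one-sided neighbourhood of a point of~$C$.

Our maps have a corner besides the discontinuity, and we use it at every step.
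In particular, they are not in the classes that are considered in the conjectures of \cite{MartensdeMelo01}.
Can a Lorenz map with only two analytic pieces and no critical point have infinitely many sinks?

Any finite number of the sinks in Theorem~\ref{t:main} survives when the jump at $\delta$ is replaced by a sufficiently steep affine piece, and when the parameters are changed slightly.
Hence there is no bound on the number of sinks of \emph{continuous} maps with three affine pieces and one cubic piece, even with rational coefficients.
Is there a continuous piecewise analytic map with infinitely many sinks?
The theorem of \cite{MartensTresser96} shows that Theorem~\ref{t:affine} has no continuous counterpart, so a different mechanism seems to be needed.

Finally, the proof of Theorem~\ref{t:main} works in every analytic family that has a seed, but it imposes five conditions at each step, and we have no bound for the growth of~$(k_j)$.
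Do the parameters with infinitely many sinks form a set of Lebesgue measure zero?
Which Thue--Morse--Sturmian words occur as their kneading words?

\end{document}
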